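\documentclass[a4paper,aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact linear theory of the magnetic Richtmyer-Meshkov instability
in compressible Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The response of a capillary wave between two Bose-Einstein condensates to a short magnetic pulse is found with full account of compressibility. Within superfluid hydrodynamics with a sharp interface, we solve the linear problem exactly for any surface tension, density ratio and phase of the wave, and for any pulse that does not open a vacuum between the components. For a pulse pulling the components apart the final amplitude is obtained in closed form. For a pulse pushing them together, with the emitted shocks treated as discontinuities, it is given by a geometrically convergent series. The known amplification factor $\sqrt{1+\textrm{We}}$ is recovered at zero Mach number. At finite Mach numbers the amplification depends on the direction of the pulse, and the wave is changed even by a pulse that finds the interface flat.
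\end{abstract}

\maketitle

\section{Introduction}

Immiscible Bose-Einstein condensates (BECs) make it possible to study interface instabilities in fluids without viscosity, with a magnetic field gradient in place of gravity. The Rayleigh-Taylor instability of such a system was predicted in Ref.~\cite{Sasaki2009}. It has now been observed, together with capillary waves of a chosen wavelength, in a homogeneous sodium mixture \cite{Geng2025}.

A pulsed gradient leads to the Richtmyer-Meshkov (RM) instability \cite{Richtmyer1960,Meshkov1969}. Bezett et al.~\cite{Bezett2010} showed that in a BEC the pulse changes the amplitude of a capillary wave by a finite factor, which equals $\sqrt{1+\textrm{We}}$ for a wave at its largest displacement, $\textrm{We}$ being the Weber number. The underlying oscillator equation was then derived variationally from the Gross-Pitaevskii (GP) Lagrangian by Kobyakov et al.~\cite{Kobyakov2011}, and the instability was recently simulated in a three-component BEC \cite{Giri2026}. The analytical models in all these works treat the perturbed flow as incompressible. However, a condensate is a soft gas. A short pulse launches waves from the interface, which modify the density and the surface tension, and scatter the flow field of the capillary wave.

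In classical gas dynamics, compressibility and surface tension have been handled separately. Exact compressible linear theories without surface tension exist for reflected shocks \cite{Fraley1986,Wouchuk1997,Wouchuk2001,Napieralski2024} and for rarefaction waves \cite{Kivity1981,VelikovichPhillips1996,Velikovich1996}. Oscillations due to surface tension were obtained in the incompressible impulsive model by Mikaelian \cite{Mikaelian1990}. The two effects together were studied numerically by Tang et al.~\cite{Tang2021}, who compared their results with the incompressible theory. We are not aware of an exact solution that contains both.

In the present paper we obtain such a solution for the magnetic RM instability of an arbitrary pair of immiscible condensates. We borrow two classical tools: the perturbation analysis of a centered rarefaction \cite{Kivity1981,VelikovichPhillips1996}, and the functional equation for sound reverberating between an interface and a shock \cite{Fraley1986,Wouchuk2001}. The new elements are the capillary boundary condition and the wave that is present before the pulse. The exact final amplitude is given by Eq.~(\ref{amplitude}), and its long-wavelength form, which generalizes the formula of Ref.~\cite{Bezett2010}, by Eq.~(\ref{long}).

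\section{Analytical model}\label{model}

According to the incompressible theory \cite{Bezett2010}, a pulse that gives two mirror-symmetric components the velocities $\pm U$ changes the amplitude $f_s$ of a standing wave to
\begin{equation}
F_s=f_s\sqrt{\cos^2\alpha+\Big(\sin\alpha+\frac{Uk}{\omega_c}\cos\alpha\Big)^2}.
\label{old}
\end{equation}
Here $k$ is the wave number, $\alpha$ is the phase of the wave at the instant of the pulse, $\omega_c$ is the capillary frequency, and $\textrm{We}=U^2k^2/\omega_c^2$. We keep the sharp interface, the unbounded condensates and the instantaneous pulse of that theory, and drop the assumptions of incompressibility and symmetry.

On scales large compared with the healing length, the GP equation for each component $j=1,2$ reduces to
\begin{equation}
\partial_t a^2+\nabla\cdot(a^2\nabla\Phi)=0,\qquad
\partial_t\Phi+\tfrac12(\nabla\Phi)^2+a^2=0 .
\label{hydro}
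\end{equation}
The velocity potential $\Phi$ is $\hbar/m$ times the phase, and $a=\sqrt{gn/m}$ is the local sound speed, where $m$ is the atomic mass, $g$ the interaction parameter and $n$ the concentration. The mass density is $\rho=mn$, and the pressure is $P=\rho a^2/2\propto a^4$. We omit the label $j$ in formulas that concern one component. The interface is impenetrable and obeys the Laplace law. Its tension scales as $\sigma\propto P^{3/4}$ \cite{Schaeybroeck2008}, being an energy density $\propto n^2$ times a thickness $\propto n^{-1/2}$.

The pulse at $t=0$ leaves the densities unchanged and gives each component a uniform velocity normal to the interface. We denote the closing speed by $2U$, so that $U<0$ when the components are pulled apart. For the $^{87}$Rb states of Ref.~\cite{Bezett2010} this means $\mu_BB'/2m=U\delta(t)$.

We first find the planar flow. We work in the rest frame of the interface after the pulse, and in each component we measure $y>0$ away from the interface. The initial velocities along $y$ are $-u_j$, with $u_1+u_2=2U$. An outgoing wave brings each component to rest and changes its sound speed from $c_0$ to $c=\lambda c_0$. Let $M=u/c_0$. For $-2<M<0$ the wave is a centered rarefaction, with velocity $v$ and sound speed $c\le a\le c_0$ given by
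\begin{equation}
v=2(a-c),\qquad y/t=3a-2c,\qquad \lambda=1+M/2 .
\label{fan}
\end{equation}
At $M=-2$ a vacuum opens. For $M>0$ the wave is a shock at $y=Dt$. We treat it as a discontinuity of Eqs.~(\ref{hydro}), across which the mass flux and the phase are continuous; dispersion inside the shock is discussed in Sec.~\ref{conclusions}. With $W=D+u$ and $V=D+u/2$, the jump conditions are $c_0^2W=c^2D$ and $c^2-c_0^2=uV$. They give
\begin{equation}
c_0^2=VD,\qquad c^2=VW,\qquad
\lambda^2=1+\frac{M}{4}\Big(M+\sqrt{M^2+16}\Big).
\label{shock}
\end{equation}
Pressure balance before and after the pulse requires the same $\lambda$ on both sides. Since $\lambda$ increases with $M$, the Mach number is also the same,
\begin{equation}
M=\frac{2U}{c_{01}+c_{02}} .
\end{equation}
The densities and the tension change from $\rho_{0j}$, $\sigma_0$ to $\rho_j=\lambda^2\rho_{0j}$, $\sigma=\lambda^3\sigma_0$. From $u_j=Mc_{0j}$ and $\rho_1c_1^2=\rho_2c_2^2$ we also find
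\begin{equation}
\frac{\rho_1u_1+\rho_2u_2}{\rho_1+\rho_2}=U\sqrt{1-A^2},\qquad
A=\frac{\rho_1-\rho_2}{\rho_1+\rho_2}.
\label{ubar}
\end{equation}

Now let the interface be displaced into component 1 by $f(t)\cos kx$, with $k|f|\ll1$. We write the perturbations of the potentials as $\phi_1\cos kx$ and $-\phi_2\cos kx$, so that the equations have the same form on both sides. The uniform region is $0<y<Dt$, where $D=c$ for a rarefaction. In this region
\begin{equation}
\partial_t^2\phi=c^2(\partial_y^2-k^2)\phi ,
\label{KG}
\end{equation}
and the kinematic condition and the Laplace law at $y=0$ read
\begin{equation}
\partial_y\phi_1=\partial_y\phi_2=\dot f,\qquad
\rho_1\partial_t\phi_1+\rho_2\partial_t\phi_2=\sigma k^2f .
\label{bc}
\end{equation}

\section{Exact solution}

In Sec.~\ref{sec:cap} we express the motion of the interface through one function $X_j$ for each component, which represents the signal received from the outgoing wave. We calculate this function for rarefactions in Sec.~\ref{sec:pull} and for shocks in Sec.~\ref{sec:push}. The final amplitude is obtained in Sec.~\ref{sec:final} and compared with Eq.~(\ref{old}) in Sec.~\ref{sec:comp}.

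\subsection{Capillary waves}\label{sec:cap}

Equations (\ref{KG}) and (\ref{bc}) have solutions $\phi_j\propto\exp(st-\kappa_jy)$ when $\Delta(s)=0$, where
\begin{equation}
\Delta(s)=\sigma k^2+s^2\sum_j\frac{\rho_j}{\kappa_j},\qquad
\kappa_j=\sqrt{k^2+s^2/c_j^2}.
\label{Delta}
\end{equation}
For $\textrm{Re}\,s\ge0$ we fix the branch by
\begin{equation}
s=c_jk\sinh\theta_j,\qquad \kappa_j=k\cosh\theta_j,\qquad
\textrm{Re}\,\theta_j\ge0,\quad |\textrm{Im}\,\theta_j|\le\pi/2 ,
\label{theta}
\end{equation}
so that $s$ and $\kappa_j$ lie in the same quadrant. The function $\Delta/s=\sigma k^2/s+\sum_j\rho_jc_j\tanh\theta_j$ has a positive real part for $\textrm{Re}\,s>0$, and also on the imaginary axis for $|s|>k\min_jc_j$. On the rest of that axis $\Delta$ decreases monotonically with $|s|$ from $\sigma k^2$ to $-\infty$. Hence $\Delta$ has exactly two zeros $s=\pm i\Omega$ in the closed right half-plane, with $\Omega<k\min_jc_j$. They describe an undamped capillary wave. The ratios $1/\Delta$ and $1/(\kappa_j\Delta)$ are continuous at the branch points $\kappa_j=0$.

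Let $\Omega_0$ and $\kappa_{0j}$ be the frequency and the decay constants of this wave before the pulse. As the initial state we take the standing wave $f_-=f_s\cos(\Omega_0t-\alpha)$; travelling waves follow by superposition. Ahead of the outgoing wave, its flow field keeps oscillating and is carried along with the condensate,
\begin{equation}
\phi_-(y,t)=-\frac{\dot f_-(t)}{\kappa_0}\,e^{-\kappa_0(y+ut)} .
\label{upstream}
\end{equation}
We write $f_0=f_-(0)=f_s\cos\alpha$ and $\phi_0=\phi_-(0,0)=-f_s\Omega_0\sin\alpha/\kappa_0$.

As $t\to+0$ the disturbed layer is much thinner than the wavelength. The flow is then locally the planar solution $\Phi_p$, issuing from the displaced interface \cite{Richtmyer1960}. At a crest it is $\Phi_p(y-f_0,t)-uf_0+\phi_0$, where the constant is fixed by matching to the potential ahead of the wave. Thus $f(+0)=f_0$, and
\begin{equation}
\phi\to\phi_0-f_0(v+u)\qquad (t\to+0,\ y/t\ \textrm{fixed}).
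\label{initial}
\end{equation}
In the uniform region $v=0$, and this limit equals $q\equiv\phi_0-uf_0$.

We seek the solution that is regular at $t=0$ and grows at most exponentially, and we denote Laplace transforms by a hat. The transforms are taken at large real $s$ and then continued analytically. Let $h=s\hat f-f_0$ be the transform of $\dot f$, and let
\begin{equation}
X_j(s)=h+\kappa_j\hat\phi_j(0,s).
\label{X}
\end{equation}
The Laplace law becomes $\sum_j\rho_j(s\hat\phi_j-q_j)=\sigma k^2\hat f$. Eliminating $\hat\phi_j$ we obtain
\begin{equation}
\hat f(s)=\frac1{\Delta}\sum_j\rho_j\Big[\frac{s}{\kappa_j}(f_0+X_j)-q_j\Big].
\label{fhat}
\end{equation}

To find $X$ we use the values at the edge of the uniform region,
\begin{equation}
E(t)=\phi(Dt,t),\qquad N(t)=(D\partial_t+c^2\partial_y)\phi\big|_{y=Dt}.
\end{equation}
The functions $G=\exp(-st\mp\kappa y)$ solve Eq.~(\ref{KG}), so that
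$\partial_t(G\partial_t\phi-\phi\partial_tG)=c^2\partial_y(G\partial_y\phi-\phi\partial_yG)$. Integration over $0<y<Dt$, $t>0$ yields
\begin{equation}
c^2\big[h\pm\kappa\hat\phi(0,s)\big]=\hat N(s\pm\kappa D)+(Ds\pm c^2\kappa)\,\hat E(s\pm\kappa D).
\label{green}
\end{equation}
Below we use the abbreviation $p=s+\kappa D$.

\subsection{RM instability for a pulse pulling the components apart}\label{sec:pull}

For a rarefaction $D=c$ and $N=c\dot E$. The upper sign in Eq.~(\ref{green}) gives
\begin{equation}
X=\frac{2p\hat E(p)-q}{c},\qquad p=cke^{\theta}.
\label{Xpull}
\end{equation}
The signal $E(t)$ is determined by the fan, in which the linearized Eqs.~(\ref{hydro}) give
\begin{equation}
\big[\partial_t+v\partial_y+(\partial_yv)\big](\partial_t+v\partial_y)\phi=\partial_y(a^2\partial_y\phi)-k^2a^2\phi .
\end{equation}
We take $a$ and $t$ as independent variables. By Eq.~(\ref{fan}), $\partial_y\to(3t)^{-1}\partial_a$, $\partial_t+v\partial_y\to\partial_t-(a/3t)\partial_a$ and $\partial_yv=2/3t$, which leads to
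\begin{equation}
t\partial_t\Big(t\partial_t-\frac23a\partial_a-\frac13\Big)\phi+k^2a^2t^2\phi=0 .
\end{equation}
The substitution $\chi=a^{1/2}\phi$, $\xi=a^3t^2/2$, $\eta=\frac32(1/a-1/c_0)$ turns this into the telegraph equation
\begin{equation}
\partial_\xi\partial_\eta\chi+k^2\chi=0 .
\end{equation}

The planar velocity is continuous at both edges of the fan, and therefore so is $\phi$. On the leading edge $\eta=0$, where $y+ut=c_0t$, Eq.~(\ref{upstream}) gives $\phi=H(t)\equiv-\dot f_-e^{-\kappa_0c_0t}/\kappa_0$, with the transform
\begin{equation}
\hat H(r)=\frac{f_s\Omega_0}{\kappa_0}\,
\frac{\Omega_0\cos\alpha-(r+\kappa_0c_0)\sin\alpha}{(r+\kappa_0c_0)^2+\Omega_0^2}.
\label{H}
\end{equation}
On $\xi=0$, Eq.~(\ref{initial}) gives $\chi=\chi_0(a)\equiv a^{1/2}[\phi_0-2f_0(a-c_0)]$. These data on two characteristics determine $\chi$ through the Riemann function $J_0\big(2k\sqrt{(\xi-\xi')(\eta-\eta')}\big)$. At the trailing edge $a=c$ we find
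\begin{align}
E(t)={}&\lambda^{-1/2}\Big[\phi_0J_0(\nu_0t)+\int_0^tJ_0\big(\nu_0\sqrt{t^2-\tau^2}\big)\frac{d}{d\tau}H(\lambda^{3/2}\tau)\,d\tau\Big]\nonumber\\
&+c^{-1/2}\int_{c_0}^{c}J_0\big(\nu(a)t\big)\,\chi_0'(a)\,da ,
\label{Et}
\end{align}
where $\nu^2(a)=3k^2c^2(1-c/a)$ and $\nu_0=\nu(c_0)$.

The transform of $J_0(\nu\sqrt{t^2-\tau^2})$, taken over $t>\tau$, is $\exp(-\tau\sqrt{p^2+\nu^2})/\sqrt{p^2+\nu^2}$. We introduce
\begin{equation}
K=p^2+3k^2c^2,\qquad Q=\sqrt{K/\lambda-3k^2c^2},\qquad \mu=1-\frac1\lambda=\frac{u}{2c},
\end{equation}
with $Q$ in the same quadrant as $p$. Then $p^2+\nu_0^2=\lambda Q^2$ and $p^2-Q^2=\mu K$. The first line of Eq.~(\ref{Et}) transforms into $\lambda^{-2}\hat H(Q/\lambda)$. With $L=3k^2c^3$, the second line transforms into
\begin{align}
c^{-1/2}\int_{c_0}^c\frac{\phi_0/2+f_0c_0-3f_0a}{\sqrt{Ka-L}}\,da
&=\left[\frac{\sqrt{Ka-L}}{c^{1/2}K}\Big(\phi_0+2f_0(c_0-a)-\frac{4f_0L}{K}\Big)\right]_{c_0}^{c}\nonumber\\
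&=\frac{\mu\phi_0}{p+Q}-\frac{uf_0}{K}\Big(p+\frac{6k^2c^2}{p+Q}\Big),
\end{align}
since the square root equals $pc^{1/2}$ at $a=c$ and $Qc^{1/2}$ at $a=c_0$. The factor $K$ cancels by the identity $p(p+Q)+6k^2c^2=K[2-\mu p/(p+Q)]$, and we arrive at
\begin{equation}
\hat E(p)=\frac{\hat H(Q/\lambda)}{\lambda^2}+\frac{\mu\phi_0-2uf_0}{p+Q}+\frac{\mu uf_0\,p}{(p+Q)^2}.
\label{Ehat}
\end{equation}

Equations (\ref{fhat}), (\ref{Xpull}), (\ref{H}) and (\ref{Ehat}) give $\hat f(s)$ as an explicit algebraic function for all $-2<M\le0$. For $\textrm{Re}\,s\ge0$ we have $|p+Q|\ge|p|\ge ck$ and $\textrm{Re}\,Q\ge0$, so that $X$ is continuous there. It is analytic wherever $\textrm{Re}\,p>0$. At large $|s|$, Eq.~(\ref{Ehat}) gives $p\hat E=q+O(1/s)$, and hence $X=q/c+O(1/s)$.

\subsection{RM instability for a pulse pushing the components together}\label{sec:push}

A shock is subsonic with respect to the gas behind it, so that sound from the interface overtakes it and is reflected back. Let $\zeta(t)$ be the amplitude of the shock corrugation. Continuity of the phase and of the mass flux at the displaced shock gives, at $y=Dt$,
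\begin{equation}
u\zeta=\phi_--\phi,\qquad
N-(c^2-c_0^2)\dot\zeta=\big[W(\partial_t-u\partial_y)+c_0^2\partial_y\big]\phi_- .
\end{equation}
We eliminate $\zeta$ using Eqs.~(\ref{shock}) and (\ref{upstream}), and obtain
\begin{equation}
N+V\dot E=S(t)\equiv\Big[(W+V)\frac{\Omega_0^2}{\kappa_0}f_-+2V^2\dot f_-\Big]e^{-\kappa_0Wt}.
\label{S}
\end{equation}
The transform $\hat S$ is rational, with poles at $-\kappa_0W\pm i\Omega_0$.

Let $D=c\tanh b$; the number $b$ depends only on $M$. We define the shifted argument
\begin{equation}
s'=ck\sinh(\theta+2b)=s\cosh2b+c\kappa\sinh2b .
\label{shift}
\end{equation}
With $\kappa'=\kappa(s')$ it satisfies $s'-\kappa'D=p$ and $Ds'-c^2\kappa'=-(Ds+c^2\kappa)$. We take Eq.~(\ref{green}) with the upper sign at $s$ and with the lower sign at $s'$, and substitute Eq.~(\ref{S}):
\begin{align}
c^2\big[X(s)-T\big]&=(Ds+c^2\kappa-Vp)\,\hat E(p),\nonumber\\
c^2\big[2h(s')-X(s')-T\big]&=-(Ds+c^2\kappa+Vp)\,\hat E(p),
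\end{align}
where $T=[Vq+\hat S(p)]/c^2$. Eliminating $\hat E$, we find for each component
\begin{equation}
X_j(s)=T_j-R_j\big[2h(s_j')-X_j(s_j')-T_j\big],\qquad
R=\frac{c-V\tanh(\theta+b)}{c+V\tanh(\theta+b)} .
\label{functional}
\end{equation}
The two components are coupled through $h$. By Eq.~(\ref{fhat}),
\begin{equation}
h=h_0+\sum_l\pi_lX_l,\qquad
\pi_l=\frac{\rho_ls^2}{\kappa_l\Delta},\qquad
h_0=-\frac{\sigma k^2f_0+s\sum_l\rho_lq_l}{\Delta}.
\label{h}
\end{equation}
Thus Eq.~(\ref{functional}) has the form $X=Y+\mathcal{K}X$, and its solution is the sum over successive reflections,
\begin{equation}
X=\sum_{n=0}^{\infty}\mathcal{K}^nY,\qquad
Y_j=(1+R_j)T_j-2R_jh_0(s_j'),\qquad
(\mathcal{K}X)_j=-R_j\sum_l\big[2\pi_l(s_j')-\delta_{jl}\big]X_l(s_j').
\label{series}
\end{equation}

This series converges for any Mach number, density ratio and surface tension. Indeed, the shift (\ref{shift}) maps the closed right half-plane onto a closed subset of itself, with $|s'|\ge|s|\cosh2b$ and $|s'|\ge ck\sinh2b$. The point $s'$ is imaginary only if $|s|\ge ck$, and therefore it stays at a finite distance from the zeros of $\Delta$. Also $|R|\le1$, because $\textrm{Re}\tanh(\theta+b)\ge0$. Hence $Y$ and the coefficients of $\mathcal K$ are bounded and continuous, and a fixed number of shifts takes every $s$ outside any given circle.

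At large $|s|$ the $\pi_l$ tend to positive constants with unit sum, so that the limit of $\sum_l|2\pi_l-\delta_{jl}|$ is at most 3. At the same time $R\to(c-V)/(c+V)<3-2\sqrt2$, since $V^2/c^2=V/W>1/2$. Outside a sufficiently large circle, $\mathcal K$ therefore multiplies the maximum norm by less than $0.52$. It follows that Eq.~(\ref{series}) converges uniformly for $\textrm{Re}\,s\ge0$. The same estimate shows that it is the only solution bounded at large real $s$, as the definition (\ref{X}) requires.

The sum is continuous for $\textrm{Re}\,s\ge0$ and analytic for $\textrm{Re}\,s>0$. By Eq.~(\ref{functional}) it is also analytic near the imaginary axis for $|s|<k\min_jc_j$, where $\textrm{Re}\,s_j'>0$. Finally, the constants $X_j=q_j/c_j$ give $h=O(1/s)$ and satisfy Eq.~(\ref{functional}) up to $O(1/s)$. Applying the series to this remainder, we find $X_j=q_j/c_j+O(1/s)$, as for the rarefaction.

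\subsection{Final amplitude of the capillary wave}\label{sec:final}

For both directions of the pulse, $\hat f$ is analytic for $\textrm{Re}\,s>0$ and continuous up to the imaginary axis, apart from simple poles at $\pm i\Omega$. At infinity $\hat f=f_0/s+O(s^{-2})$. After subtraction of the two pole terms and of a multiple of $1/(s+1)$, the remainder is absolutely integrable along the imaginary axis. Its inverse transform tends to zero by the Riemann-Lebesgue lemma. Consequently, as $t\to\infty$,
\begin{equation}
f(t)=\textrm{Re}\big(\mathcal Fe^{i\Omega t}\big)+o(1),
\end{equation}
where $\mathcal F$ is twice the residue of Eq.~(\ref{fhat}) at $s=i\Omega$:
\begin{equation}
\mathcal F=
\left.\frac{\displaystyle\sum_j\rho_j\Big[\frac{f_0+X_j}{\kappa_j}+\frac{iq_j}{\Omega}\Big]}
{\displaystyle\sum_j\frac{\rho_j}{\kappa_j}\Big[1+\frac{\Omega^2}{2c_j^2\kappa_j^2}\Big]}\,\right|_{s=i\Omega},
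\qquad F_s=|\mathcal F| .
\label{amplitude}
\end{equation}
Here $X_j$ is given by Eqs.~(\ref{Xpull}) and (\ref{Ehat}) for $M\le0$, and by Eq.~(\ref{series}) for $M>0$. Equation (\ref{amplitude}) is our main result. Within the model of Sec.~\ref{model} it involves no approximation other than linearization in the amplitude.

As a check, consider the absence of a pulse, $M=0$. Then $\hat E=\hat H$, and Eqs.~(\ref{Xpull}) and (\ref{H}) give
\begin{equation}
X_j(i\Omega)=\frac{\Omega^2}{2c_j^2\kappa_j^2}\,f_se^{-i\alpha}.
\label{nopulse}
\end{equation}
Hence $\mathcal F=f_se^{-i\alpha}$, and the wave continues with its original amplitude and phase.

\subsection{Comparison with the incompressible results}\label{sec:comp}

We first take a static corrugation without surface tension, for which $\phi_-=0$ and $q_j=-u_jf_0$. The poles merge into a double pole at $s=0$. The argument of Sec.~\ref{sec:final}, together with Eq.~(\ref{ubar}), now gives
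\begin{equation}
f(t)=f_0\Big[kU\sqrt{1-A^2}\;t+C\Big]+o(1),\qquad
C=1+\frac{\sum_j\rho_jX_j(0)}{f_0(\rho_1+\rho_2)} .
\label{growth}
\end{equation}
The growth rate is the counterpart of the irrotational term in the formula of Wouchuk and Nishihara \cite{Wouchuk1997}. In the present problem it holds at all Mach numbers, since there is no vorticity in the bulk.

For $M\le0$ we put $p=ck$ and $Q=ckw$ in Eq.~(\ref{Ehat}). Using $\mu=(1-w^2)/4$ we find $X_j(0)=f_0(w-1)(5-w)/4$, so that for any density ratio
\begin{equation}
C=\frac{6w-w^2-1}{4},\qquad w=\sqrt{\frac{2-3M}{2+M}} .
\label{Cpull}
\end{equation}
For $M>0$ the constant $C$ follows from Eq.~(\ref{series}). When $A=0$, Eq.~(\ref{h}) becomes $h=X-(q/c)\coth\theta$, and $T=Vq/c^2$ is constant. Iteration of Eq.~(\ref{functional}) for $X-T$ then gives
\begin{equation}
C=\frac1{\lambda^2}+\frac{2M}{\lambda}\sum_{n=1}^\infty(-1)^n\coth(2nb)
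\prod_{l=1}^n\frac{c-V\tanh[(2l-1)b]}{c+V\tanh[(2l-1)b]} .
\label{Cpush}
\end{equation}
For a weak pulse the first factor in the product is $(\lambda^2-1)/(\lambda^2+1)=M/2+O(M^2)$, the other factors are $O(M)$, and $\coth2b=1+O(M^2)$. Equations (\ref{Cpull}) and (\ref{Cpush}) thus have the same expansion,
\begin{equation}
C=1-M-M^2/4+O(M^3).
\label{Cweak}
\end{equation}
This provides a second check, since the fan and the shock were treated independently. The linear term is the compression of the corrugation by the density ratio $\lambda^2$, familiar from Ref.~\cite{Richtmyer1960}.

We now restore the surface tension. For waves much longer than the interface thickness, the parameter
\begin{equation}
\epsilon=\frac{\omega_c}{k\min_jc_{0j}},\qquad \omega_c^2=\frac{\sigma_0k^3}{\rho_{01}+\rho_{02}},
\end{equation}
is small. Then $\Omega_0=\omega_c$, $\Omega=\lambda^{1/2}\omega_c$ and $\kappa_{0j}=\kappa_j=k$, each with a relative error $O(\epsilon^2)$. The values $X_j(i\Omega)$ are smooth in $\epsilon$ and reduce at $\epsilon=0$ to those in Eq.~(\ref{growth}). Their terms linear in $\epsilon$ are $O(M)$, as follows from Eq.~(\ref{nopulse}) and, for shocks, from $R=O(M)$. Equation (\ref{amplitude}) therefore becomes
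\begin{equation}
\frac{F_s}{f_s}=\sqrt{C^2\cos^2\alpha+\frac1\lambda\Big(\sin\alpha+\sqrt{1-A^2}\,\frac{Uk}{\omega_c}\cos\alpha\Big)^2}
+O(\epsilon^2+\epsilon|M|),
\label{long}
\end{equation}
for a fixed density ratio and for $M$ in any bounded range away from $-2$.

For $A=0$ and $M\to0$ at fixed Weber number we recover Eq.~(\ref{old}). This justifies that formula even for a pulse shorter than the acoustic time $1/ck$, during which the flow cannot be incompressible. At finite $M$ two new features appear.

First, the amplification depends on the direction of the pulse. For $\alpha=0$ and $A=0$,
\begin{equation}
F_s\simeq f_s\sqrt{C^2+\textrm{We}/\lambda},
\label{max}
\end{equation}
whereas $\sqrt{1+\textrm{We}}$ is even in $U$. At large Weber numbers the incompressible amplitude has to be multiplied by $\lambda^{-1/2}$, which equals $1.41$ for $M=-1$ and $0.81$ for $M=1$. Pulling is more effective than pushing, because expansion lowers the tension faster than the inertia. Second, a pulse that finds the interface flat, $\alpha=\pi/2$, changes the amplitude by the factor $\lambda^{-1/2}$, while Eq.~(\ref{old}) predicts no effect.

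For the trap simulated in Ref.~\cite{Bezett2010}, the Thomas-Fermi sound speed at the center is $c_0\approx2.5$~cm/s. The run with $U=0.75$~mm/s and $\textrm{We}=4.4$ then has $M\approx0.03$, and Eq.~(\ref{max}) lies about one percent below the incompressible value. In the linear model, the outgoing compression wave thus cannot account for the excess growth seen in those simulations, which was attributed there to acoustic oscillations of the trapped cloud.

\section{Conclusions and outlook}\label{conclusions}

We have solved the linear problem of the magnetic RM instability with compressibility and surface tension present together, for an arbitrary pair of immiscible condensates. The interface settles into a single capillary oscillation, whose amplitude and phase are given by Eq.~(\ref{amplitude}). The result is in closed form when the pulse pulls the components apart, and is a convergent series when it pushes them together. The amplification is controlled by the Mach number as well as by the Weber number.

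The solution is exact for the hydrodynamic model, and not for the full GP equations. It neglects the interface thickness and the interpenetration of the components, which may give corrections larger than the terms of order $\epsilon^2$. In addition, a shock in a condensate without dissipation is a widening train of oscillations. For $0<M<2$ the planar state behind it has $\lambda=1+M/2$ \cite{Hoefer2008}, which agrees with Eq.~(\ref{shock}) through order $M^2$. However, the train is subject to a transverse instability \cite{HoeferIlan2012}, and we have not calculated its effect on the interface. Equations (\ref{fhat}) and (\ref{green}) reduce that open problem to finding the perturbation at the rear edge of the train. The solution for $M<0$ contains no shock and is free of this limitation.

The predictions could be tested in a homogeneous mixture with a parametrically excited standing wave, as prepared in Ref.~\cite{Geng2025}. The pulse should be shorter than $1/ck$, the final amplitude should satisfy $kF_s\ll1$, and the measurement should be made before sound from the boundaries reaches the interface. Reversing a pulse applied at the largest displacement of the wave would then isolate the effect of compressibility, since the incompressible theory predicts the same amplitude for both directions.

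\end{document}
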